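\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\title[From the Riemann function to the KdV coefficients]
{From the Riemann function to the coefficients\\ of the Korteweg--de Vries hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\bj}{\mathbf j}
\newcommand{\sharpP}{\#\mathsf P}
\newcommand{\per}{\operatorname{per}}

\begin{document}

\begin{abstract}
We express every coefficient of the matrix Korteweg--de Vries hierarchy as
the integral of one product of powers over a product of two simplices.
In the scalar case, where like terms have to be collected, we show that the
coefficient of a monomial of degree $p$, times its symmetry factor, lies
between $2^{p-2}$ and $\binom{2p-1}{p}$ times a multinomial coefficient.
We also prove that finding its exact value is $\sharpP$-complete.
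Thus, unless the permanent is computable in polynomial time, no formula for
the collected coefficients can be evaluated efficiently.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Heat invariants and the coefficients of the KdV hierarchy}
Let
\[
L=\frac{\partial^2}{\partial x^2}+u(x),
\]
where $u$ is a smooth scalar or matrix function. For $t\to0+$ the heat kernel
of $L$ has Hadamard's expansion
\begin{equation}\label{heat}
H(t,x,y)\sim\frac{e^{-(x-y)^2/4t}}{\sqrt{4\pi t}}
\sum_{n=0}^\infty H_n(x,y)\,t^n .
\end{equation}
The \emph{heat invariants} $h_n[u]=H_n(x,x)$ are polynomials in
$u_j=\partial^ju/\partial x^j$, $j\ge0$. Up to normalization they give the
flows of the \emph{KdV hierarchy} (see \cite{AS2,P1}):
\begin{equation}\label{G}
\frac{\partial u}{\partial t}=\frac{\partial}{\partial x}G_n[u],
\qquad G_n[u]=\frac{(2n)!}{2\cdot n!}\,h_n[u].
\end{equation}
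For instance, $G_2=u_2+3u_0^2$ and
\[
G_3=u_4+5u_0u_2+5u_2u_0+5u_1^2+10u_0^3 .
\]

If $u_j$ is given the weight $j+2$, then $G_n$ is homogeneous of weight $2n$.
Its monomials $u_{j_1}\cdots u_{j_p}$ are therefore indexed by the sequences
$\bj=(j_1,\dots,j_p)$ of nonnegative integers with
\begin{equation}\label{weight}
|\bj|:=j_1+\dots+j_p=2(n-p).
\end{equation}
Two kinds of coefficients must be distinguished. The \emph{ordered
coefficient} $c(\bj)$ is the coefficient of $u_{j_1}\cdots u_{j_p}$ when the
$u_j$ do not commute. When they commute, we define the \emph{collected
coefficient}
\begin{equation}\label{C}
C(\bj)=\frac{\partial^pG_n}{\partial u_{j_1}\cdots\partial u_{j_p}}
=\sum_{\sigma\in S_p}c(j_{\sigma(1)},\dots,j_{\sigma(p)}).
\end{equation}
In the scalar hierarchy the monomial $u_{j_1}\cdots u_{j_p}$ occurs with the
coefficient $C(\bj)/(\mu_0!\,\mu_1!\cdots)$, where $\mu_k$ is the number of
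entries of $\bj$ equal to $k$.

\subsection{An explicit formula and bounds for the coefficients}
Explicit expressions for $G_n$ go back to R.~Schimming \cite{S}.
I.~Avramidi and Schimming \cite{AS1,AS2} treated matrix potentials and wrote
$c(\bj)$ as a constrained $(p-1)$-fold sum of products and quotients of
binomial coefficients. I.~Polterovich \cite{P1} derived from the Agmon--Kannai
expansion a formula in which a nested sum of products of binomial coefficients
stands inside a double alternating sum. He later reduced the double sum to a
single one \cite{P2} and extended the result to matrices \cite{P3}.
P.~Iliev \cite{I} expressed the $H_n$ through the $\tau$-function.
The path integral method (see \cite{FSS}) gives integrals over a simplex of
sums over Wick pairings.

Our first formula gives $c(\bj)$ with no summation. Put
\[
\Delta_p=\{\xi\in\mathbb R^p:\ 0<\xi_1<\dots<\xi_p<1\}.
\]

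\begin{theorem}\label{T1}
For scalar or matrix $u$ and every $n\ge1$,
\[
G_n[u]=\sum_{p=1}^n\ \sum_{|\bj|=2(n-p)}c(\bj)\,u_{j_1}\cdots u_{j_p},
\]
where
\[
c(\bj)=\frac{(2n)!}{2\,j_1!\cdots j_p!}
\int_{\Delta_p\times\Delta_p}
(\eta_1-\xi_1)^{j_1}\cdots(\eta_p-\xi_p)^{j_p}\,d\xi\,d\eta .
\]
\end{theorem}

For example, for $\bj=(1,1)$ the integral equals
$2(\frac12\cdot\frac18-\frac16\cdot\frac13)=\frac1{72}$, so that
$c(1,1)=360/72=5$.

Like the expanded formulas of \cite{AS2,P1,P2,P3}, Theorem \ref{T1} describes
ordered monomials. To read off a coefficient of the scalar hierarchy one must
still add up to $p!$ such terms. The outcome is known in closed form for
special families, such as the quadratic monomials and the monomials in
$u_0,u_1,u_2$ (\cite[\S4]{AS2}). The next theorem applies to all monomials and
gives the outcome up to a factor whose bounds depend only on the degree. Put
\[
M(\bj)=\frac{(|\bj|+p)!}{(j_1+1)!\cdots(j_p+1)!}.
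\]

\begin{theorem}\label{T2}
For every $\bj=(j_1,\dots,j_p)$ with $|\bj|$ even,
\[
2^{p-2}\,M(\bj)\ \le\ C(\bj)\ \le\ \binom{2p-1}{p}M(\bj).
\]
For each $p$ the upper bound is attained, and the constant $2^{p-2}$ cannot be
replaced by any number greater than $2^{p-1}$.
\end{theorem}

\subsection{How simple can an exact formula be?}
The papers \cite{AS2,P1,P2} successively simplify the explicit expression for
$G_n$. One might hope to continue until the sum over $S_p$ in \eqref{C}
disappears as well, and Theorem \ref{T2} seems to encourage this hope.
Our last result shows that $C(\bj)$ is as hard to compute as a permanent.

Recall that $\sharpP$ is the class of functions which count certificates
verifiable in polynomial time \cite{V}. Completeness is understood with
respect to polynomial-time Turing reductions. The \emph{counting exponential
time hypothesis} \#ETH \cite{D} asserts that, for some $\varepsilon>0$, the
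satisfying assignments of a $3$-CNF formula in $k$ variables cannot be counted
in time $O(2^{\varepsilon k})$. We write the entries of $\bj$ in unary, so
``polynomial time'' means polynomial in the number $n$ of the flow.

\begin{theorem}\label{T3}
{\rm (a)} The function $\bj\mapsto C(\bj)$ is $\sharpP$-complete, whereas
$c(\bj)$ can be computed in time $n^{O(1)}$.

{\rm (b)} The number $C(\bj)$ can be computed in time $2^p\,n^{O(1)}$.
If {\rm \#ETH} holds, it cannot be computed in time $2^{o(p)}n^{O(1)}$.
\end{theorem}

The running times in Theorem \ref{T3} can also be achieved starting from the
earlier formulas; the point of the theorem is the hardness. To our knowledge,
the formula of Theorem \ref{T1}, the bounds of Theorem \ref{T2} and the
hardness statements of Theorem \ref{T3} are new. By \eqref{G}, all three
theorems translate into statements about the heat invariants.

Section 2 contains the analytic tools. The three theorems are proved in
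Sections 3.1, 3.2 and 3.3.

\section{Computation of heat invariants}

\subsection{The Riemann function}
The coefficients in \eqref{heat} are determined by the transport equations
(\cite[(9)--(11)]{AS2}). Taking $y=0$ and writing $H_n(x)=H_n(x,0)$, we have
\begin{equation}\label{transport}
H_0=1,\qquad nH_n+xH_n'=H_{n-1}''+uH_{n-1},\quad n\ge1 .
\end{equation}
We replace all functions by their Taylor series at $0$. In particular
$u(x)=\sum_j u_jx^j/j!$, with noncommuting $u_j$. Consider the formal series
\[
W(\xi,\eta)=\sum_{n=0}^\infty\frac{(\xi\eta)^n}{n!}H_n(\eta-\xi).
\]
This is Hadamard's series \cite{H} for the Riemann function of the wave
equation associated with $L$, in characteristic coordinates. The following
lemma compares it with the equally classical construction of the Riemann
function by successive approximations.

\begin{lemma}\label{L1}
As formal series in $T$,
\[
\sum_{n=1}^\infty\frac{h_n[u]}{n!}T^{2n}
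=\sum_{p=1}^\infty\int_{T\Delta_p\times T\Delta_p}
u(\eta_1-\xi_1)\cdots u(\eta_p-\xi_p)\,d\xi\,d\eta .
\]
\end{lemma}

\begin{proof}
For a series $f(x)$ and $x=\eta-\xi$,
\[
\partial_\xi\partial_\eta\bigl((\xi\eta)^nf\bigr)
=n(\xi\eta)^{n-1}(nf+xf')-(\xi\eta)^nf''.
\]
Hence \eqref{transport} gives $\partial_\xi\partial_\eta W=u(\eta-\xi)W$.
Since $W(\xi,0)=W(0,\eta)=1$,
\[
W(\xi,\eta)=1+\int_0^\xi\!\!\int_0^\eta
u(\eta'-\xi')W(\xi',\eta')\,d\eta'\,d\xi'.
\]
The integral operator raises the order in $(\xi,\eta)$ by at least two, so we
may iterate. At $\xi=\eta=T$ we obtain the required identity with the factors
$u(\eta_i-\xi_i)$ in the opposite order. The substitution
$(\xi_i,\eta_i)\mapsto(T-\eta_{p+1-i},\,T-\xi_{p+1-i})$ preserves the domain
and reverses the order of the differences $\eta_i-\xi_i$.
\end{proof}

\subsection{From the Riccati equation to majorants}
From now on, except in Section 3.1, the $u_j$ commute. Let $\partial$ be the
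derivation with $\partial u_j=u_{j+1}$. We use the standard recursion
(see \cite{GD}, and \cite[(91)--(93)]{AS2} for this form)
\begin{equation}\label{Z}
\begin{gathered}
Z_1=u_0,\qquad Z_{k+1}=\partial Z_k+\sum_{i=1}^{k-1}Z_iZ_{k-i},\\
G_n=Z_{2n-1}+2\sum_{i=1}^{n-1}Z_{2i-1}G_{n-i}.
\end{gathered}
\end{equation}
The polynomial $Z_k$ has weight $k+1$. The coefficients of $Z_k$ and $G_n$ are
evidently nonnegative integers; those of $Z_k$ were interpreted
combinatorially by V.~Adler \cite{A}.

We work in the ring of formal series in $u_0,u_1,\dots$, and write $F\le F_1$
for coefficientwise inequality. Let $F\mapsto\bar F$ be the automorphism
$u_j\mapsto(-1)^ju_j$. It changes the sign of the terms of odd weight. For
$V=\sum_{k\ge1}Z_k$ and $\mathcal G=1+2\sum_{n\ge1}G_n$, the recursion
\eqref{Z} reads
\begin{equation}\label{V}
(1-\partial)V=u_0+V^2,\qquad \mathcal G=\frac1{1-V-\bar V}.
\end{equation}
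Define the linear operator
\[
\mathcal TF=(1-\partial)^{-1}(u_0F)=\sum_{k\ge0}\partial^k(u_0F).
\]
It preserves inequalities and raises the degree by one.

We make the usual passage from the Riccati variable to a reflection
coefficient, $r=V/(1-V)$. Then $1+r=(1-V)^{-1}$ and
\[
\partial r=(1+r)^2\,\partial V=(1+r)^2\bigl(V(1-V)-u_0\bigr)=r-u_0(1+r)^2 .
\]
Thus \eqref{V} becomes
\begin{equation}\label{r}
r=\mathcal T\bigl((1+r)^2\bigr),\qquad
\mathcal G=\frac{(1+r)(1+\bar r)}{1-r\bar r}.
\end{equation}

For a series $F$ and any sequence $\bj$ of length $p\ge0$, let
$F\langle\bj\rangle$ be the constant term of
$\partial^pF/\partial u_{j_1}\cdots\partial u_{j_p}$.

\begin{lemma}\label{L2}
The series $E_p=\mathcal T^p1$ is homogeneous of degree $p$, and
$E_p\langle\bj\rangle=M(\bj)$ for all $\bj$ of length $p$. Moreover,
\[
E_pE_q\le E_{p+q},\qquad p,q\ge0 .
\]
\end{lemma}

\begin{proof}
The number $M(\bj)$ counts the words in the letters $1,\dots,p$ in which the
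letter $i$ occurs $j_i+1$ times. For $p\ge1$ the identity
$E_p=\partial E_p+u_0E_{p-1}$ gives
\[
E_p\langle\bj\rangle=\sum_{i:\,j_i>0}E_p\langle\bj-e_i\rangle
+\sum_{i:\,j_i=0}E_{p-1}\langle\bj^{(i)}\rangle ,
\]
where $e_i$ is the $i$-th unit vector and $\bj^{(i)}$ is $\bj$ without its
$i$-th entry. Deleting the last letter of a word, we see that $M$ satisfies the
same recursion. Both quantities equal $1$ for $p=0$, so they agree by induction
on $|\bj|+p$.

Now let $\bj$ have length $p+q$, and let $\bj_S$ be its subsequence indexed by
a set $S$. By the Leibniz rule,
\[
(E_pE_q)\langle\bj\rangle=\sum_{|S|=p}M(\bj_S)M(\bj_{S^c}).
\]
The right side counts the choices of $S$, of a word in the letters of $S$, and
of a word in the other letters, with the prescribed multiplicities. The
concatenation of the two words determines this choice, because $S$ consists of
its first $p$ distinct letters. Hence the sum is at most $M(\bj)$.
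\end{proof}

\subsection{Derivatives of large order}
Let $a=(a_1,\dots,a_p)$ and $A=a_1+\dots+a_p$. For $\sigma\in S_p$ put
$A_i^\sigma=a_{\sigma(1)}+\dots+a_{\sigma(i)}$, and define the rational function
\begin{equation}\label{Lambda}
\Lambda(a)=\sum_{\sigma\in S_p}\ \prod_{i=1}^{p-1}
\frac1{A_i^\sigma\,(A-A_i^\sigma)} .
\end{equation}
If the $a_i$ are positive integers and $N$ is a positive even integer, put
\begin{equation}\label{f}
f_a(N)=\frac{N^{2p}}2\sum_{\sigma\in S_p}\int_{\Delta_p\times\Delta_p}
\prod_{i=1}^p(\eta_i-\xi_i)^{Na_{\sigma(i)}}\,d\xi\,d\eta .
\end{equation}
We need the expansion of $f_a$ in powers of $1/N$, with a remainder that is
explicit in all parameters.

\begin{lemma}\label{L3}
There are real numbers $\gamma_0,\gamma_1,\dots$, depending only on $a$, such
that $\gamma_0=\Lambda(a)/A^2$ and, for all $K\ge1$ and all even $N\ge2$,
\[
\Bigl|f_a(N)-\sum_{k=0}^{K-1}\frac{\gamma_k}{N^k}\Bigr|
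\le 4\cdot16^p\,(2p)!\,\Bigl(\frac{16K}N\Bigr)^K .
\]
\end{lemma}

\begin{proof}
Relabelling the variables in each term of \eqref{f}, we get
\[
f_a(N)=\frac{N^{2p}}2\int_\Omega\prod_{i=1}^p|\eta_i-\xi_i|^{Na_i}\,d\xi\,d\eta,
\]
where $\Omega\subset(0,1)^{2p}$ is defined by
$(\xi_i-\xi_k)(\eta_i-\eta_k)>0$ for all $i\ne k$. Let $\Omega_\pm$ be the part
of $\Omega$ where $\pm(\eta_i-\xi_i)>1/2$ for all $i$.

The inequalities $\eta_i-\xi_i>1/2$ and $\eta_k-\xi_k<-1/2$ would imply
$\xi_i<\xi_k$ and $\eta_i>\eta_k$, which is impossible in $\Omega$. So outside
$\Omega_+\cup\Omega_-$ some $|\eta_i-\xi_i|$ is at most $1/2$. The contribution
of that region to $f_a(N)$ is therefore at most
\begin{equation}\label{small}
N^{2p}2^{-N}\le \bigl(N^{2p}e^{-N/4}\bigr)e^{-N/4}
\le16^p(2p)!\cdot K!\,(4/N)^K .
\end{equation}

The regions $\Omega_+$ and $\Omega_-$ contribute equally. In $\Omega_+$ put
$h=1/N$, $\xi_i=hx_i$, $\eta_i=1-hy_i$ and $z_i=x_i+y_i$. The joint
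contribution of $\Omega_\pm$ becomes $\int_\Gamma\chi\,\Phi(h)\,dx\,dy$, where
\begin{gather*}
\Gamma=\{(x,y)\in(0,\infty)^{2p}:\ (x_i-x_k)(y_i-y_k)<0\text{ for }i\ne k\},\\
\Phi(h)=\exp\Bigl(\sum_{i=1}^p\frac{a_i}h\log(1-hz_i)\Bigr),
\end{gather*}
and $\chi$ is the indicator of the set where all $hz_i<1/2$. Off this set
$\chi\Phi$ is understood to be zero.

Fix $(x,y)$ and let $Y=\sum_i a_iz_i\ge\max_i z_i$. For complex $h$ with
$|h|\le1/(2Y)$, the function $\Phi$ is holomorphic and
\[
\bigl|h^{-1}\log(1-hz_i)+z_i\bigr|
\le z_i\sum_{k\ge1}\frac{2^{-k}}{k+1}\le\frac{z_i}2 .
\]
Hence $|\Phi|\le e^{-Y/2}$ on this disc. By Cauchy's inequality the Taylor
coefficients of $\Phi$ satisfy $|\Phi_k|\le(2Y)^ke^{-Y/2}$, and
$\Phi_0=e^{-Y}$. We claim that for all real $h>0$
\begin{equation}\label{rem}
\Bigl|\chi\,\Phi(h)-\sum_{k<K}\Phi_kh^k\Bigr|\le3\,(4Yh)^Ke^{-Y/2}.
\end{equation}
If $4Yh\le1$, then $\chi=1$ and the tail of the Taylor series is at most
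$2(2Yh)^Ke^{-Y/2}$. If $4Yh>1$, we use $0\le\chi\Phi\le e^{-Y}$ and
$\sum_{k<K}(2Yh)^k\le2(4Yh)^K$. This proves \eqref{rem}.

Set $\gamma_k=\int_\Gamma\Phi_k\,dx\,dy$. We have $Y^K\le4^KK!\,e^{Y/4}$ and
$\int_\Gamma e^{-Y/4}\le16^p$. So the integral of the right side of \eqref{rem}
is at most $3\cdot16^pK!\,(16/N)^K$. Adding \eqref{small} and using
$K!\le K^K$, we obtain the stated bound.

Finally, $\Gamma$ is the disjoint union over $\sigma\in S_p$ of the cones
\[
0<x_{\sigma(1)}<\dots<x_{\sigma(p)},\qquad
y_{\sigma(1)}>\dots>y_{\sigma(p)}>0 .
\]
Taking consecutive differences as new variables, we find that the integral of
$e^{-Y}$ over such a cone is
$\prod_{i=1}^p\bigl(A_i^\sigma(A-A_{i-1}^\sigma)\bigr)^{-1}$, where
$A_0^\sigma=0$. Hence $\gamma_0=\Lambda(a)/A^2$.
\end{proof}

\section{Proofs of main theorems}

\subsection{Proof of Theorem \ref{T1}}
Insert $u(x)=\sum_ju_jx^j/j!$ into Lemma \ref{L1} and rescale the variables
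by $T$. The monomial $u_{j_1}\cdots u_{j_p}$ appears with the coefficient
\[
\frac{T^{|\bj|+2p}}{j_1!\cdots j_p!}\int_{\Delta_p\times\Delta_p}
\prod_{i=1}^p(\eta_i-\xi_i)^{j_i}\,d\xi\,d\eta .
\]
By \eqref{G}, the polynomial $G_n$ is $(2n)!/2$ times the coefficient of
$T^{2n}$. \qed

\subsection*{Remark}
The integral is elementary. By the binomial theorem and the identity
$\int_{\Delta_p}\prod_i\xi_i^{l_i}\,d\xi=\prod_i(l_1+\dots+l_i+i)^{-1}$,
\[
c(\bj)=\frac{(2n)!}2\sum_{\mathbf k+\mathbf l=\bj}\ \prod_{i=1}^p
\frac{(-1)^{l_i}}{k_i!\,l_i!\,(k_1+\dots+k_i+i)(l_1+\dots+l_i+i)} .
\]

\subsection{Proof of Theorem \ref{T2}}
\emph{Upper bound.} For a power series $\varphi(x)=\sum\varphi_px^p$ with
nonnegative coefficients put $E[\varphi]=\sum\varphi_pE_p$. By Lemma \ref{L2}
and the definition of $E_p$,
\begin{equation}\label{maj}
E[\varphi]\,E[\psi]\le E[\varphi\psi],\qquad
\mathcal T\,E[\varphi]=E[x\varphi].
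\end{equation}
Let $\rho(x)$ be the power series defined by $\rho=x(1+\rho)^2$. Its
coefficients are nonnegative. We claim that $0\le r\le E[\rho]$. In degree zero
both series vanish. If the claim holds in degrees less than $p$, then by
\eqref{r} and \eqref{maj} we have, in degree $p$,
\[
0\le r=\mathcal T\bigl((1+r)^2\bigr)\le E[x(1+\rho)^2]=E[\rho].
\]
This proves the claim.

By \eqref{r}, $\mathcal G$ is a power series in $r$ and $\bar r$ with
nonnegative coefficients. The coefficients of $\bar r$ differ from those of $r$
only in sign. Therefore
\[
\mathcal G\le\frac{(1+r)^2}{1-r^2}=1+2\sum_{k\ge1}r^k
\le E\Bigl[\frac{1+\rho}{1-\rho}\Bigr].
\]
Since $1-4x=(1-\rho)^2/(1+\rho)^2$, the series in brackets is
\[
(1-4x)^{-1/2}=\sum_{p\ge0}\binom{2p}px^p .
\]
It follows that $2C(\bj)=\mathcal G\langle\bj\rangle\le\binom{2p}pM(\bj)$,
which is the upper bound.

\emph{Lower bound.} Let $V_p\ge0$ be the part of $V$ of degree $p$. By
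\eqref{V}, $V_1=E_1\ge u_0$ and
\[
V_p=(1-\partial)^{-1}\sum_{i=1}^{p-1}V_iV_{p-i},\qquad p\ge2 .
\]
Keeping only the terms with $i=1$ or $i=p-1$, we get $V_2\ge\mathcal TV_1$, and
$V_p\ge2\mathcal TV_{p-1}$ for $p\ge3$. Hence $V_p\ge2^{p-2}E_p$ for all
$p\ge1$. By \eqref{Z} we have $G_n\ge Z_{2n-1}$, and so
$C(\bj)\ge V\langle\bj\rangle\ge2^{p-2}M(\bj)$.

\emph{Sharpness.} For $\bj=(0,\dots,0)$, Theorem \ref{T1} gives
$c(\bj)=\frac12\binom{2p}p$. Since $C(\bj)=p!\,c(\bj)$ and $M(\bj)=p!$, the
upper bound is attained.

Adding a constant $\lambda$ to $u$ multiplies the heat kernel by
$e^{\lambda t}$. Hence $\partial h_n/\partial u_0=h_{n-1}$, that is,
$\partial G_n/\partial u_0=2(2n-1)G_{n-1}$. Also $C(j)=1$ for every even $j$,
by Theorem \ref{T1}. So for $\bj=(0,\dots,0,2n-2p)$,
\[
\frac{C(\bj)}{M(\bj)}=\prod_{i=0}^{p-2}\frac{2(2n-2i-1)}{2n-p-i}
\longrightarrow2^{p-1}\quad\text{as }n\to\infty .
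\]
This proves the last assertion. \qed

\subsection{Proof of Theorem \ref{T3}}
For a bipartite graph $B$ with two vertex classes of equal size, let $\per B$
be the number of its perfect matchings. This is the permanent of a
$0$--$1$ matrix. We rely on two published results.
\begin{itemize}
\item L.~Valiant \cite{V}: computing $\per B$ is $\sharpP$-complete.
\item R.~Curticapean \cite{Cu}: under \#ETH, $\per B$ cannot be computed in
time $2^{o(k)}$ for graphs with $k$ vertices and $O(k)$ edges.
\end{itemize}
In Steps 2--4 we recover $\per B$ from values of $C$.

\smallskip
\emph{Step 1. Algorithms and membership in $\sharpP$.}
For polynomials $U_1,\dots,U_p$, put $W_0=1$ and
\[
W_i(\xi,\eta)=\int_0^\xi\!\!\int_0^\eta
U_i(\eta'-\xi')W_{i-1}(\xi',\eta')\,d\eta'\,d\xi' .
\]
Then $W_p(1,1)=\int_{\Delta_p\times\Delta_p}\prod_iU_i(\eta_i-\xi_i)$.
Suppose that the $U_i$ have degree at most $2n-2$ and integer coefficients
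between $0$ and $n$. Then each $W_i$ is a polynomial in two variables of degree
at most $2np$. Its coefficients have a common denominator $((2np)!)^{2i}$ and
bit length $n^{O(1)}$. Thus $W_p(1,1)$ is found in time $n^{O(1)}$. The choice
$U_i(x)=x^{j_i}$ gives $c(\bj)$.

By \eqref{C} and Theorem \ref{T1}, $C(\bj)$ is a multiple of the integral of
the permanent of the matrix $\bigl((\eta_i-\xi_i)^{j_k}\bigr)$. Ryser's
inclusion--exclusion formula \cite{R} gives
\[
C(\bj)=\frac{(2n)!}{2\,j_1!\cdots j_p!}\sum_{S\subset\{1,\dots,p\}}(-1)^{p-|S|}
\int_{\Delta_p\times\Delta_p}\prod_{i=1}^p\sum_{k\in S}(\eta_i-\xi_i)^{j_k}
\,d\xi\,d\eta .
\]
This can be evaluated in time $2^pn^{O(1)}$.

Next, expand $G_n$ by \eqref{Z} without collecting terms, treating the factor
$2$ as two copies of a summand. A term of the expansion is specified by a tree
with $O(n)$ nodes. The tree records the summand chosen at each use of
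\eqref{Z} and the factor on which each $\partial$ acts. Such a record can be
checked, and its monomial found, in polynomial time. So the coefficient of a
given monomial is a $\sharpP$ function, and so is its multiple $C(\bj)$.

\smallskip
\emph{Step 2. From $C$ to $\Lambda$.}
Let $a_1,\dots,a_p$ be positive integers. We show that $\Lambda(a)$ can be
computed exactly, in time polynomial in $A$, from values of $C$ at sequences of
length $p$. The tool is Richardson extrapolation.

By Theorem \ref{T1}, \eqref{C} and \eqref{f}, for even $N$,
\begin{equation}\label{fC}
f_a(N)=N^{2p}\,\frac{(Na_1)!\cdots(Na_p)!}{(NA+2p)!}\;C(Na_1,\dots,Na_p).
\end{equation}
Let $K$ be the least integer with $2^K>8\cdot16^p(2p)!\,(A!)^2$. As $p\le A$,
this number is bounded by a polynomial in $A$. For $l=1,\dots,K$ put
\[
N_l=192\,Kl,\qquad w_l=\frac{(-1)^{K-l}\,l^{K-1}}{(l-1)!\,(K-l)!}.
\]
Lagrange's formula gives $P(0)=\sum_lw_lP(1/N_l)$ for every polynomial $P$ of
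degree less than $K$. Moreover,
\[
\sum_{l=1}^K|w_l|\le\frac{(2K)^{K-1}}{(K-1)!}\le(2e)^K\le6^K .
\]
Apply Lagrange's formula to $P(h)=\sum_{k<K}\gamma_kh^k$. Since
$16K/N_l\le1/12$, Lemma \ref{L3} yields
\[
\Bigl|\gamma_0-\sum_{l=1}^Kw_lf_a(N_l)\Bigr|
\le4\cdot16^p(2p)!\,2^{-K}<\frac1{2\,(A!)^2}.
\]
Each of the products $\prod_{i=1}^pA_i^\sigma$ and
$\prod_{i=1}^p(A-A_{i-1}^\sigma)$ consists of distinct integers between $1$ and
$A$, so it divides $A!$. Thus $(A!)^2\gamma_0$ is an integer. It must be the
integer nearest to $(A!)^2\sum_lw_lf_a(N_l)$. Together with \eqref{fC}, this
determines $\Lambda(a)=A^2\gamma_0$ in time polynomial in $A$.

\smallskip
\emph{Step 3. A permanent as the leading coefficient of a pole.}
Let $B$ have $m$ edges, and let its left and its right vertices each be
numbered $1,\dots,\nu$. We may assume that no vertex is isolated, so that
$\nu\le m$.

We introduce $p=3m$ items. Each edge gives one item. Each vertex $v$ gives
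$\deg v$ items, exactly one of which is \emph{marked}. (This device is borrowed
from Garey and Johnson's treatment of the $4$-partition problem \cite{GJ}.)
Put $Q=2\nu+1$, and let $\epsilon=1$ for a marked item and $\epsilon=0$
otherwise. Attach two integers to each item:
\[
\begin{array}{l|c|c}
\text{item}&\beta&\delta\\ \hline
\text{of the left vertex }i&1&i+Q^2\epsilon\\
\text{of the right vertex }k&1&Qk-Q^2\epsilon\\
\text{of the edge }(i,k)&-2&-i-Qk
\end{array}
\]
Write $\beta(S)$ and $\delta(S)$ for the sums over a set $S$ of items, and call
$S$ \emph{balanced} if both sums vanish. The set of all items is balanced. If
$\beta(S)=0$, then $S$ has twice as many vertex items as edge items, so $3$
divides $|S|$.

Consider a triple $S$ with $\beta(S)=0$. It contains one edge item, say that of
$(i,k)$. Adding the entries of the table term by term, we get
$\delta(S)=d_0+Qd_1+Q^2d_2$ with $|d_0|,|d_1|<Q$. So $\delta(S)=0$ if and only
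if $d_0=d_1=d_2=0$. The equation $d_0=0$ requires a left item and $d_1=0$
requires a right item. Hence $S$ is balanced if and only if its two vertex
items belong to the endpoints $i$ and $k$ and are both marked or both unmarked.

In a partition of all items into balanced triples, the edges in the triples
with marked items form a perfect matching. Given this matching, the unmarked
items of each vertex $v$ can be assigned to the other edges at $v$ by an
arbitrary bijection. So the number of such partitions is
\begin{equation}\label{count}
\mathcal N=\per B\cdot\prod_v(\deg v-1)!\,.
\end{equation}

Now number the items $1,\dots,p$ and put
\[
a_i(\tau)=\beta_i+\delta_i\tau+\tau^2,\qquad\text{so that}\quad A=p\tau^2 .
\]
We claim that
\begin{equation}\label{pole}
\lim_{\tau\to0}\tau^{4(m-1)}\Lambda(a(\tau))
=\frac{3^m\,m!}{9^{m-1}\,((m-1)!)^2}\;\mathcal N .
\end{equation}
Fix $\sigma$ and $1\le i\le p-1$, and let $S=\{\sigma(1),\dots,\sigma(i)\}$.
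Then
\[
A_i^\sigma(A-A_i^\sigma)=\bigl(\beta(S)+\delta(S)\tau+i\tau^2\bigr)
\bigl(-\beta(S)-\delta(S)\tau+(p-i)\tau^2\bigr).
\]
If $\beta(S)\ne0$, this equals $-\beta(S)^2$ at $\tau=0$. If $\beta(S)=0$ and
$\delta(S)\ne0$, it vanishes to order two. If $S$ is balanced, it equals
$i(p-i)\tau^4$.

The last two cases can occur only for $i=3,6,\dots,3(m-1)$. So the term of
$\sigma$ in \eqref{Lambda} has a pole of order at most $4(m-1)$. This order is
reached exactly when $\sigma$ lists the items as $m$ consecutive balanced
triples.

For such $\sigma$ the indices divisible by $3$ contribute
\[
\prod_{l=1}^{m-1}\frac1{3l\cdot3(m-l)}=\frac1{9^{m-1}((m-1)!)^2}
\]
to the leading coefficient. A triple whose values of $\beta$ are
$b_1,b_2,b_3$, in this order, contributes
$b_1^{-2}(b_1+b_2)^{-2}=(b_1b_3)^{-2}$ through its two inner indices. The sum of
this quantity over the six orderings of a triple is
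$2\cdot1+4\cdot\frac14=3$. The triples of a partition can be listed in $m!$
ways, and \eqref{pole} follows.

\smallskip
\emph{Step 4. Interpolation.}
Note that $|\delta_i|\le2Q^2$. Let $\mathcal P$ be the set of integer
polynomials $b+d\tau+i\tau^2$ with $|b|\le2p$, $|d|\le2Q^2p$ and $1\le i\le p$.
Its size is polynomial in $m$. Let $\Pi(\tau)$ be the product of its members.

For each $\sigma$ the polynomials $A_1^\sigma,\dots,A_{p-1}^\sigma$ belong to
$\mathcal P$, and they are distinct because their leading coefficients differ.
The same is true of the polynomials $A-A_i^\sigma$. Hence
\[
R(\tau)=\Pi(\tau)^2\Lambda(a(\tau))
\]
is a polynomial of degree at most $4|\mathcal P|$.

Take $4|\mathcal P|+1$ consecutive integers $\tau$, starting from $2Q^2+2$. At
these points all $a_i(\tau)$ are positive integers bounded by a polynomial in
$m$, so Step 2 gives the values of $R$. Exact interpolation gives $R$ itself.
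The lowest terms of $R$ and $\Pi^2$ then give the limit in \eqref{pole}, and
\eqref{count} gives $\per B$.

We have computed $\per B$ in time polynomial in $m$, using values $C(\bj)$ with
$p=3m$ and $n\le m^{O(1)}$. By Valiant's theorem, $C$ is $\sharpP$-hard. An
algorithm for $C$ with running time $2^{o(p)}n^{O(1)}$ would compute $\per B$
in time $2^{o(m)}$. By Curticapean's theorem this contradicts \#ETH. \qed

\subsection*{Remarks}
1. Lemma \ref{L3} and \eqref{fC} give a complete asymptotic expansion of the
collected coefficients along any ray with positive integer direction $a$. In
particular, as $N\to\infty$ through even values,
\[
\frac{C(Na)}{M(Na)}\longrightarrow a_1\cdots a_p\,A^{p-2}\Lambda(a).
\]

2. If the potential of a Schr\"odinger operator on $\mathbb R^d$ depends on one
coordinate only, its heat invariants reduce to $h_n[u]$. So computing the
coefficients of the heat invariants of $\Delta+u$ is $\sharpP$-hard in every
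dimension.

\begin{thebibliography}{99}

\bibitem{A} V.E. Adler, \emph{Set partitions and integrable hierarchies},
Theoret. and Math. Phys. \textbf{187} (2016), 842--870; arXiv:1510.02900.

\bibitem{AS1} I.G. Avramidi and R. Schimming, \emph{Heat kernel coefficients
for the matrix Schr\"odinger operator}, J. Math. Phys. \textbf{36} (1995),
5042--5054.

\bibitem{AS2} I.G. Avramidi and R. Schimming, \emph{A new explicit expression
for the Korteweg--de Vries hierarchy}, Math. Nachr. \textbf{219} (2000),
45--64. Equation and section numbers refer to the preprint solv-int/9710009.

\bibitem{Cu} R. Curticapean, \emph{Block interpolation: a framework for tight
exponential-time counting complexity}, Inform. and Comput. \textbf{261} (2018),
265--280.

\bibitem{D} H. Dell, T. Husfeldt, D. Marx, N. Taslaman and M. Wahl\'en,
\emph{Exponential time complexity of the permanent and the Tutte polynomial},
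ACM Trans. Algorithms \textbf{10} (2014), Art.~21.

\bibitem{FSS} D. Fliegner, M.G. Schmidt and C. Schubert, \emph{The higher
derivative expansion of the effective action by the string-inspired method.
Part I}, Z. Phys. C \textbf{64} (1994), 111--116.

\bibitem{GJ} M.R. Garey and D.S. Johnson, \emph{Computers and intractability},
W.H. Freeman, 1979.

\bibitem{GD} I.M. Gelfand and L.A. Dikii, \emph{Asymptotic behaviour of the
resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de
Vries equations}, Russian Math. Surveys \textbf{30}:5 (1975), 77--113.

\bibitem{H} J. Hadamard, \emph{Lectures on Cauchy's problem in linear partial
differential equations}, Yale University Press, 1923.

\bibitem{I} P. Iliev, \emph{On the heat kernel and the Korteweg--de Vries
hierarchy}, Ann. Inst. Fourier \textbf{55} (2005), 2117--2127.

\bibitem{P1} I. Polterovich, \emph{From Agmon--Kannai expansion to
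Korteweg--de Vries hierarchy}, Lett. Math. Phys. \textbf{49} (1999), 71--77.

\bibitem{P2} I. Polterovich, \emph{Heat invariants of Riemannian manifolds},
Israel J. Math. \textbf{119} (2000), 239--252.

\bibitem{P3} I. Polterovich, \emph{Heat kernel asymptotics for Laplace type
operators and matrix KdV hierarchy}, math/0010057 (2000).

\bibitem{R} H.J. Ryser, \emph{Combinatorial mathematics}, Carus Mathematical
Monographs \textbf{14}, Mathematical Association of America, 1963.

\bibitem{S} R. Schimming, \emph{An explicit expression for the Korteweg--de
Vries hierarchy}, Acta Appl. Math. \textbf{39} (1995), 489--505.

\bibitem{V} L.G. Valiant, \emph{The complexity of computing the permanent},
Theoret. Comput. Sci. \textbf{8} (1979), 189--201.

\end{thebibliography}
\end{document}
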